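\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\title{Cohomology of finite tensor categories: duality and Krull dimension}
\author{Claude}
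\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron and Plavnik conjectured that, in characteristic $0$, the Krull dimension of the cohomology of a finite tensor category is invariant under categorical duality. We prove this for the entire Morita class of each Andruskiewitsch--Schneider pointed Hopf algebra, outside an explicit finite set of orders of the root of unity in each Dynkin type. The Krull dimension is then always the number of positive roots. In particular, every tensor category which is dual to the representation category of a small quantum group $u_q(\g)$ at such a root of unity has Krull dimension $\dim\g/\mathfrak{h}$. This confirms the dimension predicted by Negron and Plavnik for dynamical quantum groups. No classification of module categories is used.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. All tensor categories are finite, and all Hopf algebras are finite dimensional. For a tensor category $\C$ put $H^\bullet(\C,V)=\Ext^\bullet_\C(\one,V)$. As in \cite{NP}, we call $\C$ of \emph{finite type} if the algebra $H^\bullet(\C,\one)$ and all of its modules $H^\bullet(\C,V)$ are finitely generated. We then write $\Kdim\C$ for the Krull dimension of this algebra. Etingof and Ostrik conjectured that the finite type property always holds \cite{EO}; see \cite{Be} for a recent account. Our subject is the following companion problem.

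\begin{conjecture}[Negron--Plavnik \cite{NP}]\label{conj}
Let $\C$ be of finite type and let $\M$ be an exact $\C$-module category. Then the dual $\C^\ast_\M$ is of finite type, and $\Kdim\C^\ast_\M=\Kdim\C$.
\end{conjecture}

The first assertion is known for large classes of categories \cite{NP,AAPW}. For the second, the method of \cite{NP} passes through the Drinfeld center. It gives an upper bound which is twice the expected value, and it cannot show that cohomology stays as large as predicted. Here we prove the equality for the main family of examples in characteristic $0$ considered in \cite{NP}, the pointed Hopf algebras of Cartan type, provided the root of unity is not too small. We do not prove Conjecture~\ref{conj} in general.

\subsection{Krull dimensions for Hopf algebras}

In Krull dimension $0$ the conjecture includes the theorem of Larson and Radford that the dual of a semisimple Hopf algebra is semisimple \cite{LR}. In higher dimension it predicts that linear duality and cocycle deformation preserve the Krull dimension of cohomology. These operations can change the cohomology ring a great deal. For instance, the spectrum is the nilpotent cone for $u_q(\g)$ \cite{GK}, and is an affine space for other members of its Morita class \cite[\S6.2]{NP}. For the Hopf algebras treated here, our result shows that the dimension survives any sequence of such operations.

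\subsection{Examples}

The dynamical quantum groups $u_q(\g,T)$ of Etingof and Nikshych \cite{EN} are indexed by Belavin--Drinfeld triples $T$. Negron and Plavnik bounded their Krull dimensions by $2\dim\g/\mathfrak h$, computed two extreme cases, and predicted the value $\dim\g/\mathfrak h$ for all $T$ \cite[\S6.3]{NP}. We obtain this value in Corollary~\ref{cor:uq}. In Corollary~\ref{cor:groups} we prove the conjecture for all pointed Hopf algebras over a given abelian group, when the primes dividing the order of the group are large compared with its rank.

\subsection{Description of main results}

Our first result requires no hypothesis on the root system.

\begin{theoremA}[\ref{thm:upper}]
Let $A$ be a pointed Hopf algebra with abelian group of grouplikes, whose Nichols algebra has $r\geq1$ positive roots. Every tensor category $\D$ which is Morita equivalent to $\rep(A)$ satisfies
\[
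\dim H^n(\D,\one)\leq\binom{n+r-1}{r-1}\qquad(n\geq0).
\]
\end{theoremA}

Now let $u(\mathfrak D)$ be one of the Cartan-type Hopf algebras of Andruskiewitsch and Schneider \cite{AS}, with root system $\Phi$. Each component $J$ of the Dynkin diagram has a Coxeter number $h_J$ and carries a root of unity, of order $N_J$. As in \cite{AS}, each $N_J$ is odd, and is prime to $3$ in type $G_2$. We impose the condition
\begin{equation}\label{eq:large}
N_J>\max\{7,\ h_J^2/3\}\quad\text{for every }J.
\end{equation}

\begin{theoremA}[\ref{thm:main}]
Suppose that \eqref{eq:large} holds. Every tensor category $\D$ which is Morita equivalent to $\rep(u(\mathfrak D))$ is of finite type and has $\Kdim\D=|\Phi^+|$. Thus Conjecture~\ref{conj} holds for each such $\D$.
\end{theoremA}

The finite type assertion is from \cite{NP}, where it is deduced from \cite{MPSW}. The new point is the equality, and its harder half is the lower bound. We degenerate an arbitrary module category to a graded one. Cohomology can grow in such a degeneration, but the extra classes come in pairs of adjacent degrees. So a pole of maximal order at $t=-1$ in the Poincar\'e series cannot be lost. The coefficient of this pole is a signed count of Weyl group elements, and cancellation is a real possibility. We exclude it by showing that every module category retains a grading by a large quotient of the root lattice. In degree zero for this grading, only Weyl group elements of even length contribute.

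Several ingredients have precedents. The degeneration is a multigraded form of Mombelli's Loewy filtration \cite{Mo}, and our cochain complex is a variant of that of Gerstenhaber and Schack \cite{GS}. PBW filtrations are applied to cohomology in \cite{GK,MPSW}. Constraining weights of cohomology by central characters goes back to Kostant, and lower bounds for complexity through poles of characters appear in \cite{NPV}. The combinatorics of Section~\ref{sect:links} parallels that of linkable vertices in \cite{AS}.

\subsection{General organization}

Section~\ref{sect:back} collects background. Sections~\ref{sect:deg} and~\ref{sect:upper} apply to all Nichols algebras of diagonal type and give the upper bound. Sections~\ref{sect:I} and~\ref{sect:II} concern Cartan type and give the lower bound. Applications appear in Section~\ref{sect:ex}.

\section{Background on Nichols algebras and Poincar\'e series}\label{sect:back}

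\subsection{Conventions}

Module categories are taken to be indecomposable, so that their duals are tensor categories.

Fix a finite abelian group $G$, elements $g_1,\dots,g_\theta\in G$, and characters $\chi_1,\dots,\chi_\theta$ of $G$. These define a Yetter--Drinfeld module over $G$ with basis $x_1,\dots,x_\theta$. We assume that its Nichols algebra $B$ is finite dimensional, and put $H=B\rtimes G$. From now on $\C$ denotes the category of finite dimensional left $H$-comodules.

Let $Q=\ZZ^\theta$. We grade $H$ by $Q$, placing $G$ in degree $0$ and $x_i$ in the degree of the $i$-th basis vector. For $\lambda=(n_i)\in Q$ set
\[
g_\lambda=\prod g_i^{n_i},\qquad \chi_\lambda=\prod\chi_i^{n_i},\qquad q(\lambda)=\chi_\lambda(g_\lambda).
\]
Let $\Phi^+\subset Q$ be the set of positive roots of $B$, and let $r=|\Phi^+|$. The roots are primitive vectors of $Q$. For $\beta\in\pm\Phi^+$ let $N_\beta\geq2$ be the order of $q(\beta)$, and put
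\[
\pi_\beta=1+e^\beta+\dots+e^{(N_\beta-1)\beta}\in\ZZ[Q].
\]
The graded character of $B$ is $\ch B=\prod_{\beta\in\Phi^+}\pi_\beta$. We also fix a linear form $|\cdot|:Q\to\ZZ$ which is positive on the basis vectors and injective on the finite set of degrees occurring in $B$.

\subsection{Coideal subalgebras}

We use the following results of Heckenberger and Schneider.

\begin{theorem}[{\cite{HS1}, \cite[\S\S14.1, 15.2]{HS2}}]\label{thm:HS}
Let $R$ be a $Q$-graded left or right coideal subalgebra of $B$. There is a set of positive roots $S=\{\beta_1,\dots,\beta_m\}$, and there are elements $E_i\in R_{\beta_i}$, with the following properties.
\begin{enumerate}
\item[(i)] $E_i^{N_{\beta_i}}=0$, and the ordered monomials in the $E_i$ with exponents less than the $N_{\beta_i}$ form a basis of $R$.
\item[(ii)] For $i<j$ there is a scalar $c_{ij}\neq0$ such that $E_iE_j-c_{ij}E_jE_i$ is a combination of ordered monomials in $E_{i+1},\dots,E_{j-1}$.
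\item[(iii)] $S$ is the inversion set of a morphism in the Weyl groupoid.
\end{enumerate}
\end{theorem}

The cited statements concern right coideal subalgebras, and the antipode transports them to left ones.

Let $R$ be a graded left coideal subalgebra, and consider the quotient coalgebra $\bar B=B/BR^+$. Then $B$ is a cofree right $\bar B$-comodule with coinvariants $R$; see \cite[\S6.3]{HS2} and \cite{Sk}. In particular $\ch B=\ch R\cdot\ch\bar B$. The dual $\bar B^\ast$ is a graded one-sided coideal subalgebra of the Nichols algebra $B^\ast$, whose roots are $-\Phi^+$. The polynomials $\pi_\beta$, for $\beta\in\Phi^+$, are pairwise coprime. So the roots of $\bar B^\ast$ are the $-\beta$ with $\beta\in\Phi^+\setminus S$.

\subsection{Morse inequalities}

Consider power series in $t$ with coefficients in $\ZZ_{\geq0}$ or in $\ZZ_{\geq0}[Q]$. We write $P\preceq P'$ if $P'-P=(1+t)U$ for a series $U$ with nonnegative coefficients. This relation is transitive and compatible with products. For a subgroup $Q'\subset Q$, we let $P|_{Q'}$ be the sum of the terms of $P$ with degree in $Q'$. We let $[P]_{Q'}\in\ZZ[[t]]$ be obtained from $P|_{Q'}$ by setting each $e^\lambda$ equal to $1$. Both operations preserve $\preceq$.

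\begin{lemma}\label{lem:morse}
Let $X$ be a filtered complex of finite dimensional spaces in nonnegative degrees. The Poincar\'e series of the cohomologies of $X$ and $\gr X$ satisfy $P_X\preceq P_{\gr X}$. The same holds for $Q$-graded complexes, and for chain complexes.
\end{lemma}

\begin{proof}
The difference is $(1+t)\sum_n(\operatorname{rk}d^n-\operatorname{rk}\gr d^n)t^n$, and passing to the associated graded map cannot raise the rank.
\end{proof}

\begin{lemma}\label{lem:pole}
Let $P\preceq P'$ be series in $\ZZ_{\geq0}[[t]]$, with $P'$ bounded coefficientwise by $(1-t)^{-r}$. Suppose that $(1-t^2)^rP'(t)$ has a nonzero limit as $t\to-1^+$. Then $(1-s)^rP(s)$ is bounded away from $0$ as $s\to1^-$.
\end{lemma}

\begin{proof}
Write $P'-P=(1+t)U$. The coefficients of $U$ are bounded by those of $P'$. For $0<s<1$ we get $|P'(-s)-P(-s)|\leq(1-s)^{1-r}$. Hence $(1-s^2)^rP(-s)$ has the same nonzero limit. Finally $P(s)\geq|P(-s)|$.
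\end{proof}

For $\beta\in\pm\Phi^+$ put
\[
p_\beta(t)=\frac{1+e^\beta t}{1-e^{N_\beta\beta}t^2}.
\]

\begin{lemma}\label{lem:pbw}
Let $R$ be a graded left coideal subalgebra of $B$, with root set $S$.
\begin{enumerate}
\item[(i)] The Poincar\'e series of $\Ext^\bullet_R(\CC,\CC)$ is $\preceq\prod_{\beta\in S}p_{-\beta}$.
\item[(ii)] The Poincar\'e series of $\Ext^\bullet_{B\text{-}\mathrm{comod}}(\CC,R)$ is $\preceq\prod_{\beta\in\Phi^+\setminus S}p_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Filter $R$ by the lexicographic order on the exponents of ordered monomials. By Theorem~\ref{thm:HS}, the associated graded algebra is a twisted tensor product of the algebras $\CC[E_i]/(E_i^{N_{\beta_i}})$. The product of their periodic resolutions is a minimal resolution of $\CC$, which gives the stated series. Now apply Lemma~\ref{lem:morse} to the bar complex.

(ii) The comodule $R$ is coinduced from the trivial $\bar B$-comodule, and coinduction is exact. So the space in question is $\Ext^\bullet_{\bar B^\ast}(\CC,\CC)$, and the argument for (i) applies to $\bar B^\ast$.
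\end{proof}

\section{Degenerations of module categories}\label{sect:deg}

We attach a graded algebra to each exact $\C$-module category. We then show that the cohomology of the dual category inherits part of the grading.

\subsection{A cochain complex for the dual category}

Let $K$ be an algebra in $\C$. Let $\D(K)$ be the category of $K$-bimodules in $\C$, and put
\[
H^\bullet(K,M)=\Ext^\bullet_{\D(K)}(K,M),\qquad H^\bullet(K)=H^\bullet(K,K).
\]
Resolve $K$ by the bar complex, with terms $K\ot K^{\ot a}\ot K$. Resolve $M$ by the cobar complex, whose terms $H\ot H^{\ot b}\ot M$ carry the diagonal $K$-actions and are injective comodules. Since $\Ext^\bullet_{\D(K)}(K\ot X\ot K,-)=\Ext^\bullet_\C(X,-)$, we see that $H^\bullet(K,M)$ is the total cohomology of the bicomplex
\[
C^{a,b}(K,M)=\Hom_\CC(K^{\ot a},H^{\ot b}\ot M).
\]
Its first differential is the Hochschild differential for the bimodule $H^{\ot b}\ot M$. Its second is the alternating sum of the maps which send $f$ to
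\[
(1\ot f)\circ\delta_{K^{\ot a}},\qquad \Delta_i\circ f\quad(1\leq i\leq b),\qquad(1\ot\delta_M)\circ f.
\]
Here $\delta$ denotes a coaction, and $\Delta_i$ is the coproduct on the $i$-th copy of $H$. If $K$ and $M$ are $Q$-graded then so is $H^\bullet(K,M)$. In that case we write $P(K,M)$ for its graded Poincar\'e series, and $P(K)$ for $P(K,K)$.

\subsection{The associated graded algebra}

Let $\M$ be an exact $\C$-module category, and let $K$ be the internal endomorphism algebra of a simple object of $\M$. By \cite[\S3]{EO}, $\M$ is the category of right $K$-modules in $\C$, and $\C^\ast_\M$ is $\D(K)$ up to reversal of the tensor product. Thus
\[
H^\bullet(\C^\ast_\M,\one)=H^\bullet(K).
\]
Moreover, $K$ is simple as a right $K$-module in $\C$, and its space of coinvariants is $\CC$. We keep this algebra $K$ for the rest of the paper.

Write $H=\bigoplus_{n\geq0}H(n)$ for the grading defined by $|\cdot|$, and put
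\[
K_n=\delta^{-1}\Big(\bigoplus_{i\leq n}H(i)\ot K\Big).
\]
This is an algebra filtration, and coassociativity gives $\delta(K_n)\subset\bigoplus_iH(i)\ot K_{n-i}$. So $\gr K$ is a graded algebra in $\C$.

\begin{lemma}[{cf.\ \cite{Mo}}]\label{lem:gr}
The algebra $K_0$ is a twisted group algebra $\bigoplus_{f\in F}\CC u_f$ of a subgroup $F\subset G$. There is a $Q$-graded left coideal subalgebra $R\subset B$ with $\gr K\cong R\rtimes K_0$. In particular, $\gr K$ is $Q$-graded.
\end{lemma}

Here $u_fx=\chi_\lambda(f)xu_f$ for $x\in R_\lambda$, and the coaction is the tensor product coaction.

\begin{proof}
Suppose $u\neq0$ and $\delta(u)=f\ot u$, with $f\in G$. Then $uK$ is a nonzero submodule of $K$ in $\C$, so $u$ is invertible. As the coinvariants are one dimensional, the first claim follows.

Send $x\in K_n$ to the component of $\delta(x)$ in $H(n)\ot K_0$. This defines an injective map of graded comodule algebras from $\gr K$ to the cotensor product
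\[
H\,\square_{\CC G}\,K_0=\bigoplus_{f\in F}Bf\ot u_f\cong B\rtimes K_0.
\]
The image is $Q$-graded, since $|\cdot|$ separates the degrees of $B$. It is also $G$-graded, and $B_\lambda u_f$ has $G$-degree $g_\lambda f$. So the image is the sum of its intersections with the spaces $B_\lambda u_f$. It contains the units $u_f$, and hence equals $R\rtimes K_0$, where $R$ is its intersection with $B$. Being an intersection of comodule subalgebras, $R$ is a left coideal subalgebra.
\end{proof}

\subsection{Gradings which survive deformation}

\begin{proposition}\label{prop:gauge}
Let $Q_1\subset Q$ be a subgroup which contains all degrees occurring in $H^2(\gr K)$. Then $H^\bullet(K)$ admits a grading by $Q/Q_1$ whose degree zero part has Poincar\'e series $\preceq[P(\gr K)]_{Q_1}$.
\end{proposition}

\begin{proof}
We first make the underlying comodule injective. Put $E=H\ot K\ot H^\ast$, where $H$ is the regular comodule, with multiplication given by the evaluation $H^\ast\ot H\to\one$. This is a filtered algebra in $\C$, and $\gr E=H\ot\gr K\ot H^\ast$ is $Q$-graded. Morita equivalence identifies $H^\bullet(E)$ with $H^\bullet(K)$. It also identifies $H^\bullet(\gr E)$ with $H^\bullet(\gr K)$, as $Q$-graded spaces.

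Let $C'$ be the subcomplex of $C^{\bullet,\bullet}(\gr E,\gr E)$ given by $a\geq1$. The quotient complex computes $\Ext^\bullet_\C(\one,\gr E)$, which vanishes in positive degrees because $\gr E$ is injective. So $H^2(C')$ embeds in $H^2(\gr K)$, and all of its degrees lie in $Q_1$.

Choose a linear splitting $E\cong\gr E$ of the filtration. The multiplication and coaction of $E$ become an element $m\in C^{2,0}\oplus C^{1,1}$. Decompose it by $Q$-degree:
\[
m=m_0+\sum_{|\nu|<0}m_\nu,
\]
where $m_0$ is the structure of $\gr E$. We claim that the splitting can be chosen so that $m_\nu=0$ for all $\nu\notin Q_1$.

Otherwise, let $-n$ be the largest value of $|\nu|$ among the $\nu\notin Q_1$ with $m_\nu\neq0$. Fix such a $\nu$ with $|\nu|=-n$. Take the components of degree $\nu$ in the three identities which express associativity, multiplicativity of the coaction, and coassociativity. If a term involves two or more factors $m_{\nu'}$ with $\nu'\neq0$, then each of them has $|\nu'|>-n$, and so has $\nu'\in Q_1$. Such a term cannot have degree $\nu$. Hence $m_\nu$ satisfies the linearizations of the three identities at $m_0$. Up to the sign convention for the total complex, these say that $m_\nu$ is a $2$-cocycle in $C'$.

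Since $\nu\notin Q_1$, this cocycle is the coboundary of a linear map $\phi_\nu\in C^{1,0}$ of degree $\nu$. Change the splitting by $1+\sum\phi_\nu$, with the appropriate sign, where the sum is over all such $\nu$. This removes the components $m_\nu$ in question, and changes no other component $m_{\nu'}$ with $|\nu'|\geq-n$. Only finitely many degrees occur in $C^{2,0}\oplus C^{1,1}$, so the claim follows by iteration.

With such a splitting, $E$ is a comodule algebra graded by $Q/Q_1$, compatibly with its filtration. The bicomplex of $E$ is then graded by $Q/Q_1$ and filtered, and its associated graded complex is the bicomplex of $\gr E$. Apply Lemma~\ref{lem:morse} to the part of degree zero.
\end{proof}

\section{Krull dimension bounds via coideal subalgebras}\label{sect:upper}

Write $\gr K=R\rtimes K_0$ as in Lemma~\ref{lem:gr}, and let $S$ be the root set of $R$. We estimate the cohomology of $\gr K$ in terms of
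\[
\Psi=(\Phi^+\setminus S)\cup(-S)\qquad\text{and}\qquad\Pi(t)=\prod_{\beta\in\Psi}p_\beta(t).
\]

\subsection{The isotropic lattice}

Let $X$ be a $Q$-graded left $B$-comodule. It becomes an $H$-comodule when $X_\lambda$ is given $G$-degree $g_\lambda$. We make $X\ot K_0$ an object of $\D(K_0)$, using right multiplication and the left action
\[
u_f(x\ot u)=\chi_\lambda(f)\,x\ot u_fu\qquad(x\in X_\lambda).
\]
The trivial comodule in degree $\lambda$ gives a simple object $U_\lambda$. We have $U_\lambda\cong U_\mu$ exactly when $\lambda-\mu$ lies in
\[
Q_0=\{\lambda\in Q:\ g_\lambda\in F\ \text{ and }\ \chi_\lambda(f)=u_{g_\lambda}^{-1}u_fu_{g_\lambda}u_f^{-1}\text{ for all }f\in F\}.
\]
The commutator here is a bicharacter of $F$, so $Q_0$ is a subgroup of finite index in $Q$. Taking $f=g_\lambda$ shows that
\begin{equation}\label{eq:iso}
q(\lambda)=1\quad\text{for all }\lambda\in Q_0.
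\end{equation}

The functor $X\mapsto X\ot K_0$ is exact and preserves socles. It sends injective comodules to injective objects of $\D(K_0)$, because $K_0$ is a separable algebra in $\C$. Therefore
\begin{equation}\label{eq:ext0}
\Ext^\bullet_{\D(K_0)}(U_\lambda,X\ot K_0)=\bigoplus_{\mu\in\lambda+Q_0}\Ext^\bullet_{B\text{-}\mathrm{comod}}(\CC,X)_\mu,
\end{equation}
where the summand indexed by $\mu$ has degree $\mu-\lambda$.

\subsection{Cohomology of graded module categories}

Let $Y$ be a finite dimensional Yetter--Drinfeld module over $H$. Call $Y$ \emph{admissible} if it is $Q$-graded, with homogeneous action and coaction, and each $Y_\lambda$ has $G$-degree $g_\lambda$ and $G$-action $\chi_\lambda$. The comodule $Y\ot\gr K$ is then a graded object of $\D(\gr K)$, with left action $x(y\ot x')=x_{(-1)}y\ot x_{(0)}x'$.

\begin{proposition}\label{prop:graded}
For admissible $Y$ we have
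\[
P(\gr K,Y\ot\gr K)\ \preceq\ \big(\ch Y\cdot\Pi\big)\big|_{Q_0}.
\]
\end{proposition}

\begin{proof}
Decompose $\Hom\big((\gr K)^{\ot a},H^{\ot b}\ot Y\ot\gr K\big)$ according to two integers, both measured by $|\cdot|$: the total degree $i$ of the arguments, and the degree $j$ in the factor $Y$. The terms of the differential affect $(i,j)$ as follows.
\begin{itemize}
\item The inner Hochschild faces and the maps $\Delta_1,\dots,\Delta_b$ preserve $i$ and $j$.
\item An outer Hochschild face, with new argument of degree $d\geq0$, raises $i$ by $d$ and raises $j$ by at most $d$.
\item The component in $H(d)$ of the coaction on the arguments raises $i$ by $d$ and preserves $j$.
\item The coaction on $Y\ot\gr K$ preserves $i$. It lowers $j$ by $d$, where $H(d)$ is the component contributed by $Y$.
\end{itemize}
So $2i-j$ never decreases, and defines a filtration. In the associated graded complex only the terms with $d=0$ remain. That complex is $C^{\bullet,\bullet}(K^\flat,M^\flat)$, for the following data. The algebra $K^\flat$ is $R\rtimes K_0$ with its coaction projected to $\CC G$. The bimodule $M^\flat$ is $X\ot K_0$, where $X$ is the sum of $\dim Y_\lambda$ copies of the $B$-comodule $R$ shifted by $\lambda$, over all $\lambda$. The algebra $K^\flat$ acts on $M^\flat$ through its quotient $K_0$.

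To compute $H^\bullet(K^\flat,M^\flat)$, use the bar resolution of $K^\flat$ relative to $K_0$, together with an injective resolution of $M^\flat$ in $\D(K_0)$. As $R^+$ acts by zero on the latter, the result is the hyper-Ext
\[
\Ext^\bullet_{\D(K_0)}\big(\mathrm{Bar}(R)\ot K_0,\ M^\flat\big).
\]
Here $\mathrm{Bar}(R)$ is the bar complex computing $\Tor^R(\CC,\CC)$, with trivial $B$-coaction. It is a complex of $Q$-graded vector spaces, and so is homotopy equivalent to its homology. By \eqref{eq:ext0}, the space $H^\bullet(K^\flat,M^\flat)$ is therefore the part of
\[
\Ext^\bullet_R(\CC,\CC)\ot Y\ot\Ext^\bullet_{B\text{-}\mathrm{comod}}(\CC,R)
\]
with degrees in $Q_0$. Lemmas~\ref{lem:morse} and~\ref{lem:pbw} finish the proof.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Let $A$ be a pointed Hopf algebra with abelian group of grouplikes, whose Nichols algebra has $r$ positive roots. Let $\D$ be Morita equivalent to $\rep(A)$. Then the Poincar\'e series of $H^\bullet(\D,\one)$ is bounded coefficientwise by $(1-t)^{-r}$.
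\end{theorem}

\begin{proof}
The Hopf algebra $A$ is a cocycle deformation of a bosonization $H=B\rtimes G$ as above \cite{An,AG}; for $A=u(\mathfrak D)$ see also \cite{Ma}. So $\rep(A)$ is Morita equivalent to $\C$, and $H^\bullet(\D,\one)=H^\bullet(K)$ for an algebra $K$ as in Section~\ref{sect:deg}. Apply Proposition~\ref{prop:gauge} with $Q_1=Q$, and Proposition~\ref{prop:graded} with $Y=\CC$. The series is then bounded by $[\Pi]_Q=(1-t)^{-r}$.
\end{proof}

\section{Cartan type I: cohomology in degree two}\label{sect:I}

In this section and the next, $B$ comes from a datum of finite Cartan type satisfying \eqref{eq:large}. Thus $Q=\bigoplus_JQ_J$ is the root lattice of $\Phi$. Let $W$ be the Weyl group, and normalize the invariant form so that the short roots of each component have $(\beta,\beta)=2$. There are roots of unity $q_J$ of order $N_J$ with
\[
q(\lambda)=\prod_Jq_J^{(\lambda_J,\lambda_J)};
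\]
see \cite[\S2]{AS}. For a root $\beta$ in the component $J$, the integer $(\beta,\beta)$ is prime to $N_J$, and $N_\beta=N_J$. Put $L=\bigoplus_JN_JQ_J$.

By Theorem~\ref{thm:HS}(iii), the set $\Psi$ is a system of positive roots in $\Phi$. Let $\rho$ and $\rho'$ be the half sums of $\Phi^+$ and $\Psi$, and let $\Gamma$ be the set of simple roots of $\Psi$.

We use \eqref{eq:large} through three consequences:
\begin{equation}\label{eq:three}
N_J>7,\qquad N_J\geq h_J,\qquad N_J>\text{each coefficient of $2\rho'_J$ in the basis $\Gamma$}.
\end{equation}
For the last, the largest coefficient is $\lfloor(n+1)^2/4\rfloor$, $n^2$, $(n-1)(n+2)$, $(n-2)(n+1)$ in types $A_n$, $B_n$, $C_n$, $D_n$. It is $42$, $96$, $270$, $42$, $10$ in types $E_6$, $E_7$, $E_8$, $F_4$, $G_2$. Each of these numbers is at most $h^2/3$.

\subsection{A linkage principle}

\begin{lemma}\label{lem:res}
There is an exact sequence $0\to\CC\to Y^0\to Y^1\to\cdots$ of admissible modules and degree preserving maps with the following properties. Each $Y^n$ is projective in $Z(\C)$. Each $\ch Y^n$ is a sum of terms $e^\lambda\prod_{\beta\in\Phi^+}\pi_{-\beta}$ with $\lambda+\rho\in W\rho+L$.
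\end{lemma}

\begin{proof}
Admissible modules are the same as Yetter--Drinfeld modules over $B$ in the braided category of $Q$-graded spaces. Two bicharacters of $Q$ with the same quadratic form differ by the antisymmetrization of a bicharacter. They therefore give braided categories which are equivalent by a degree preserving functor. So we may use the bicharacter $\prod_Jq_J^{(\lambda_J,\mu_J)}$. Admissible modules then become the $Q$-graded modules of type $1$ over $\bigotimes_Ju_{q_J}(\g_J)$.

For each factor we recall three standard facts \cite[\S\S2, 4, 6]{AJS}. The category of graded modules has enough injectives, and these are the projectives. Projectives have filtrations by baby Verma modules, whose characters are $e^\lambda\prod\pi_{-\beta}$. The highest weights $\lambda$ in the block of the trivial module satisfy $\lambda+\rho_J\in W_J\rho_J+N_JQ_J$. We take the external product, over $J$, of the minimal injective resolutions of the trivial modules.

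Finally, a graded projective is a summand of a sum of modules induced from weights. When the grading is forgotten, these are modules over the Drinfeld double of $H$ which are induced from the semisimple subalgebra $\CC[G\times G^\vee]$. They are therefore projective in $Z(\C)$.
\end{proof}

\begin{proposition}\label{prop:linkage}
Each degree $\mu$ occurring in $H^\bullet(\gr K)$ satisfies $\mu-\rho'\in W\rho+L$.
\end{proposition}

\begin{proof}
Any nonzero subcomodule of $\gr K$ contains one of the units $u_f$. So $\gr K$ is a simple algebra in $\C$, and simple algebras have exact module categories \cite{CSZ}. Hence $\D(\gr K)$ is a tensor category, and $Y\mapsto Y\ot\gr K$ is a surjective tensor functor from $Z(\C)$. Such functors preserve projectives, and projectives in a tensor category are injective \cite{EO}. It follows that $Y^\bullet\ot\gr K$ is an injective resolution of $\gr K$. It is thus enough to treat the degrees of $H^0(\gr K,Y\ot\gr K)$ for $Y=Y^n$.

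For such $Y$ there is no higher cohomology. As $\Psi$ lies in an open half space, each $e^\mu$ occurs with only finitely many powers of $t$ in $\ch Y\cdot\Pi$. So we may set $t=-1$ in Proposition~\ref{prop:graded}, and obtain
\[
\ch H^0(\gr K,Y\ot\gr K)=\Big(\ch Y\Big/\prod_{\beta\in\Psi}\pi_\beta\Big)\Big|_{Q_0}.
\]
Now $\pi_{-\beta}=e^{-(N_\beta-1)\beta}\pi_\beta$. By Lemma~\ref{lem:res}, each degree on the right has the form
\[
\mu=\lambda-\sum_{\beta\in\Phi^+\setminus S}(N_\beta-1)\beta\ \equiv\ \lambda+\rho+\rho'\pmod L,
\]
with $\lambda+\rho\in W\rho+L$.
\end{proof}

\subsection{Linked simple roots}\label{sect:links}

Call $\alpha,\alpha'\in\Gamma$ \emph{linked} if they lie in different components of $\Phi$ and $\alpha+\alpha'\in Q_0$.

\begin{proposition}\label{prop:H2}
Each degree occurring in $H^2(\gr K)$ either lies in $L\cap Q_0$ or is the sum of two linked roots.
\end{proposition}

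\begin{proof}
By Proposition~\ref{prop:graded}, such a degree $\mu$ lies in $Q_0$. It equals either $N_\beta\beta$ or $\beta+\gamma$, for distinct $\beta,\gamma\in\Psi$. Only the second case needs discussion.

Suppose $\beta$ and $\gamma$ lie in the same component $J$. Then $(\mu,\mu)/2$ belongs to $\{1,\dots,6\}$, or to $\{1,3,4,7,9\}$ in type $G_2$. By \eqref{eq:iso} this integer is divisible by the odd number $N_J$. This is impossible, since $N_J>7$, and $N_J$ is prime to $3$ in type $G_2$.

So the two roots lie in different components. Let $J$ be the component of $\beta$. Proposition~\ref{prop:linkage} gives $\beta-\rho'_J\in W_J\rho_J+N_JQ_J$. Comparing norms yields
\[
(\beta,\beta)\big(1-\langle\rho',\beta^\vee\rangle\big)\equiv0\pmod{N_J}.
\]
The integer $\langle\rho',\beta^\vee\rangle$ is the height of the coroot $\beta^\vee$, and lies between $1$ and $h_J-1$. As $N_J\geq h_J$, it equals $1$. So $\beta\in\Gamma$, and in the same way $\gamma\in\Gamma$.
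\end{proof}

\begin{lemma}\label{lem:sigma}
A root $\alpha\in\Gamma$ is linked to at most one root $\sigma(\alpha)$. Let $\Gamma_0\subset\Gamma$ be the set on which $\sigma$ is defined. Then $\sigma$ is an involution of the Dynkin diagram of $\Gamma_0$ which preserves none of its connected components.
\end{lemma}

\begin{proof}
Let $b(\lambda,\mu)=q(\lambda+\mu)q(\lambda)^{-1}q(\mu)^{-1}$. This bicharacter is trivial on $Q_0\times Q_0$ by \eqref{eq:iso}. For a root $\alpha$ we have $b(\alpha,\mu)=q(\alpha)^{\langle\mu,\alpha^\vee\rangle}$. If $\alpha$ and $\alpha'$ are linked then $q(\alpha')=q(\alpha)^{-1}$. So for any two linked pairs $\alpha,\alpha'$ and $\beta,\beta'$ we have
\[
\langle\beta+\beta',\alpha^\vee\rangle\equiv\langle\beta+\beta',\alpha'^\vee\rangle\pmod{N_\alpha}.
\]
Both sides lie between $-3$ and $2$, and so they are equal.

Take $\beta=\alpha$. Then $\langle\beta',\alpha'^\vee\rangle=2$, which forces $\beta'=\alpha'$. This proves the first assertion. Next suppose $\langle\beta,\alpha^\vee\rangle\neq0$. Then $\alpha$ and $\beta$ lie in one component of $\Phi$, which contains neither $\alpha'$ nor $\beta'$. The equality becomes $\langle\beta,\alpha^\vee\rangle=\langle\beta',\alpha'^\vee\rangle$. Since $\sigma$ is an involution, it therefore preserves all Cartan integers. The last assertion holds because linked roots lie in different components of $\Phi$.
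\end{proof}

\section{Cartan type II: invariance of the Krull dimension}\label{sect:II}

Let $Q_1\subset Q_0$ be the subgroup generated by $L\cap Q_0$ and the elements $\alpha+\sigma(\alpha)$, for $\alpha\in\Gamma_0$. It has finite index in $Q$. Let $\ell$ be the length function of $W$ with respect to $\Gamma$.

\subsection{A parity statement}

\begin{lemma}\label{lem:even}
If $w\in W$ satisfies $\rho'-w\rho'\in Q_1+L$, then $\ell(w)$ is even.
\end{lemma}

\begin{proof}
The weight $\rho'-w\rho'=\sum_{\alpha\in\Gamma}m_\alpha\alpha$ is the sum of the roots in $\Psi\cap w(-\Psi)$. Hence $0\leq m_\alpha<N_\alpha$, by \eqref{eq:three}. Linked roots have the same $N_\alpha$. So the hypothesis gives $m_\alpha\equiv0$ for $\alpha\notin\Gamma_0$, and $m_\alpha\equiv m_{\sigma(\alpha)}$ for $\alpha\in\Gamma_0$, modulo $N_\alpha$. These congruences must be equalities.

The first set of equalities shows that all inversions of $w$ lie in the span of $\Gamma_0$. So $w$ belongs to the parabolic subgroup $W_0$ generated by $\Gamma_0$. Then $\rho'-w\rho'=\rho_0-w\rho_0$, where $\rho_0$ is the Weyl vector of $\Gamma_0$. The second set shows that $w\rho_0$ is fixed by $\sigma$. Since $\rho_0$ is fixed by $\sigma$ and has trivial stabilizer in $W_0$, we get $\sigma w\sigma^{-1}=w$.

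By Lemma~\ref{lem:sigma}, $\sigma$ exchanges the irreducible factors of $W_0$ in pairs. The components of $w$ in two paired factors have the same length, and so $\ell(w)$ is even.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $u(\mathfrak D)$ be a Cartan-type pointed Hopf algebra which satisfies \eqref{eq:large}. Every tensor category $\D$ which is Morita equivalent to $\rep(u(\mathfrak D))$ is of finite type, and
\[
\Kdim\D=|\Phi^+|.
\]
\end{theorem}

\begin{proof}
The category $\D$ is of finite type by \cite[\S4.5]{NP}. So $\Kdim\D$ is the order of the pole at $t=1$ of the Poincar\'e series of $H^\bullet(\D,\one)$. This order is at most $r=|\Phi^+|$, by Theorem~\ref{thm:upper}.

For the reverse inequality, write $H^\bullet(\D,\one)=H^\bullet(K)$ as before. By Proposition~\ref{prop:H2}, the subgroup $Q_1$ satisfies the hypothesis of Proposition~\ref{prop:gauge}. Combining the latter with Proposition~\ref{prop:graded}, we find a graded subspace of $H^\bullet(K)$ whose Poincar\'e series $P$ satisfies
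\[
P\preceq[\Pi]_{Q_1}.
\]
The series $[\Pi]_{Q_1}$ is bounded coefficientwise by $(1-t)^{-r}$.

We compute its leading term at $t=-1$ in the group algebra of the finite group $Q/Q_1$. For an element $x$ of this group, $(1-t^2)/(1-xt^2)$ tends to the averaging idempotent of $\langle x\rangle$ as $t\to-1$. The vectors $N_\beta\beta$ generate $L$. Writing $\bar L$ for the image of $L$ in $Q/Q_1$, we obtain
\[
\lim_{t\to-1^+}(1-t^2)^r[\Pi]_{Q_1}
=\frac1{|\bar L|}\Big[\prod_{\beta\in\Psi}(1-e^\beta)\Big]_{Q_1+L}
=\frac1{|\bar L|}\sum_{\substack{w\in W\\ \rho'-w\rho'\in Q_1+L}}(-1)^{\ell(w)}.
\]
The second equality is Weyl's denominator formula. The identity element occurs in the last sum, and every term is $+1$ by Lemma~\ref{lem:even}. So the limit is positive. By Lemma~\ref{lem:pole}, $(1-s)^rP(s)$ is bounded away from $0$ as $s\to1^-$. Hence $\Kdim\D\geq r$.
\end{proof}

\begin{remark}
The formula $\Kdim\D=|\Phi^+|$ needs some lower bound on the $N_J$. It already fails for $u_q(\g)$ when the order of $q$ is less than the Coxeter number \cite{BNPP}. Our quadratic bound enters only in Lemma~\ref{lem:even}, and we do not expect it to be optimal.
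\end{remark}

\section{Drinfeld centers and dynamical quantum groups}\label{sect:ex}

\begin{corollary}
For $\D$ as in Theorem~\ref{thm:main} we have $\Kdim Z(\D)=2\Kdim\D$.
\end{corollary}

\begin{proof}
The center of $\D$ is tensor equivalent to that of $\C$. The latter is Morita equivalent to the category of comodules over $H\ot H^{op}$ \cite{EO}. This Hopf algebra comes from a Cartan datum in which each component of $\Phi$ appears twice, with the same $N_J$. So Theorem~\ref{thm:main} applies to it.
\end{proof}

\begin{corollary}\label{cor:uq}
Let $\g$ be a simple Lie algebra with Coxeter number $h$. Let $q$ have odd order $l>\max\{7,h^2/3\}$, prime to $3$ in type $G_2$. For every exact $\rep(u_q(\g))$-module category $\M$ we have
\[
\Kdim\rep(u_q(\g))^\ast_\M=\dim\g/\mathfrak h.
\]
In particular, at such $q$ each dynamical quantum group $u_q(\g,T)$ of \cite{EN} has cohomology of Krull dimension $\dim\g/\mathfrak h$.
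\end{corollary}

\begin{proof}
The Hopf algebra $u_q(\g)$ has the form $u(\mathfrak D)$, for a Dynkin diagram consisting of two copies of that of $\g$. So $|\Phi^+|=\dim\g/\mathfrak h$. The category $\rep(u_q(\g,T))$ is a dual of $\rep(u_q(\g))$, by \cite[\S6.2]{NP}.
\end{proof}

\begin{corollary}\label{cor:groups}
Let $G$ be a finite abelian group which is generated by $d$ elements. Suppose that every prime divisor of $|G|$ exceeds $\max\{300,12d^2\}$. Then Conjecture~\ref{conj} holds throughout the Morita class of any pointed Hopf algebra with group of grouplikes $G$.
\end{corollary}

\begin{proof}
By the classification theorem of \cite{AS}, such a Hopf algebra has the form $u(\mathfrak D)$. Let $J$ be a component of rank $n$, and let $p$ be a prime divisor of $N_J$. Then $p$ divides $|G|$.

The bicharacter $q_J^{2(\lambda,\mu)}=\chi_\lambda(g_\mu)\chi_\mu(g_\lambda)$ of $Q_J$ factors through $G\times G^\vee$, which is generated by $2d$ elements. So the Cartan matrix of $J$ has rank at most $2d$ modulo $p$. Its corank modulo $p$ is at most $1$, whence $n\leq2d+1$. It follows that $h_J\leq\max\{30,4d+2\}$. Therefore $h_J^2/3<p\leq N_J$, and \eqref{eq:large} holds.
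\end{proof}

\end{document}
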